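\documentclass[11pt]{amsart}
\usepackage{amscd,amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{notation}[Prop]{Notation}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Tor}{\operatorname{Tor}}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetric products of finite-dimensional extension type]
{Infinite symmetric products of finite-dimensional extension type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Dydak determined which infinite symmetric products have, possibly after
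suspension, the extension type of a countable finite-dimensional CW complex.
We give a short proof of his theorem. The ring that occurs in the answer is
read off from the homology of the finite-dimensional complex, and the theorem
becomes a cycle of three inequalities between extension types. Bockstein
theory and the realization, splitting and union theorems of extension theory
are not needed. Miller's theorem is used once. We also derive Dydak's results
on finite complexes and on Moore spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{notation}
The letters $K,L,M,P,W$ denote non-empty CW complexes, and $X$ denotes a
compact Hausdorff space. Coefficients are integral unless shown, and compact
pairs are given \v Cech cohomology. If $l$ is a set of primes, then
$\Z_{(l)}\subset\Q$ is the ring obtained from $\Z$ by inverting the primes
outside $l$. In particular, $\Z_{(\emptyset)}=\Q$.
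\end{notation}

One writes $K\in AE(X)$ if all maps from closed subsets of $X$ to $K$ extend
over $X$. One writes $K\le M$ if $M\in AE(X)$ for every $X$ with
$K\in AE(X)$. When $K\le M\le K$, the two complexes have the same
{\bf extension type}, and we write $K\sim M$. Our subject is the following
result on the infinite symmetric product $SP(L)$.

\begin{Thm}[Dydak {\cite[Theorems 9.2 and 9.3]{Dy}}]\label{main}
Let $L$ be connected and let $n\ge0$. Suppose $\Sigma^nSP(L)\sim K$, where
$K$ is countable, finite-dimensional and not contractible.
\begin{enumerate}
\item Either $SP(L)\sim K(\Z_{(l)},1)$ for some set $l$ of primes, or
$SP(L)\sim K(\Q,m)$ for some $m\ge1$.
\item If $K$ is finite, then $SP(L)\sim S^1$.
\end{enumerate}
\end{Thm}

In \cite{Dy} the complex $L$ is assumed to be countable as well. The proof
there is a case analysis of the Bockstein bases of the groups $H_i(L)$, and
it appeals to Theorem 7.5 and Lemma 9.1 of that paper. Their proofs draw on
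Bockstein theory, Dranishnikov's realization and splitting theorems, the union
theorem for joins, the inequality $K\le SP(K)$, and a cohomology theory with
coefficients in a complex. Cencelj, Dydak, Smrekar, Vavpeti\v c and Virk
\cite{CDSVV} later extended part (2) to quasi-finite complexes. They use
Bockstein theory together with generalizations of Miller's theorem due to
Zabrodsky and McGibbon.

We need none of those results, because we name the set $l$ at the outset.

\begin{Def}
$l(K)$ is the set of primes $p$ such that $\tilde H_*(K;\Z/p)\ne0$.
\end{Def}

Let $R=\Z_{(l(K))}$, and let $H_m(L)$ be the first non-zero reduced homology
group of $L$. We will check directly that
\[
K(R,m)\ \le\ SP(L)\ \le\ K(H_m(L),m)\ \le\ K(R,m).
\]
Section 2 contains the only construction of compacta that is required.
Section 3 contains the algebra, which amounts to three observations on tensor
products. Section 4 relates the order $\le$ to the sets $l(K)$. In Section 5 we
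prove Theorem \ref{main} and then treat Moore spaces.

Several ingredients come from earlier work. Building compacta from Miller's
theorem and targets with finite homotopy groups is the idea of Dydak and Walsh
\cite{DW}, developed by Levin \cite{L1,L2}. Theorem \ref{null} is a version
of it, as is \cite[Theorem 8.11]{Dy}. Solving an extension problem inside a
product $Y\times K$ is an idea of Dydak, recalled in the proof of the latter
theorem. Propositions \ref{primes} and \ref{test} correspond to Corollaries
8.13 and 8.15 of \cite{Dy}, and the complex $T_p$ below appears in the proof
of Theorem 8.14 there. Homology classes are detected by finite complexes with
finite homotopy groups in \cite[Lemma 2.1]{L2}. We prove everything we need
from these sources. One pushout square takes the place of the combinatorial
Vietoris--Begle theorem, and the detecting complex is a single mapping cone.
Apart from classical algebraic topology, the proof of Theorem \ref{main}
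quotes only Miller's theorem, on which the earlier proofs also depend.

\section{Geometry of extension problems}

In this section we show that $K\le M$ restricts the maps defined on
$\Sigma M$. A map from a compact space to a CW complex has its image in a
finite subcomplex, which is an ANR. This gives the following standard facts
(see \cite{MS}).
\begin{itemize}
\item A map from a closed subset of $X$ to $K$ extends over a neighborhood.
It extends over $X$ if it is homotopic to a map that does. The property
$K\in AE(X)$ is homotopy invariant, passes to retracts of $K$ and to closed
subsets of $X$, and holds whenever $K$ is contractible.
\item (Continuity.) If $X$ is the limit of an inverse sequence of compacta
$X_k$, then $\varinjlim[X_k,K]\to[X,K]$ is a bijection.
\end{itemize}
The next two statements are also well known (compare
\cite[Proposition 2.1]{Dy}).

\begin{Lem}\label{push}
Suppose $W$ is a subcomplex of $M$ and $W\in AE(X)$. Every map
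$g:X\to M\cup\Cone(W)$ is homotopic rel $g^{-1}(M)$ to a map into $M$.
\end{Lem}

\begin{proof}
Let $B=g^{-1}(\Cone(W))$. Extend $g|g^{-1}(W)$ to $h:B\to W$. Since the cone
is contractible, $g|B$ is homotopic to $h$ rel $g^{-1}(W)$. Keep $g$ fixed on
$g^{-1}(M)$.
\end{proof}

\begin{Cor}\label{susp}
If $W\in AE(X)$, then all maps $X\to\Sigma W$ are null-homotopic. Moreover,
$W\le\Sigma W$.
\end{Cor}

\begin{proof}
For the first claim let $M$ be a second cone over $W$ in \ref{push}. For the
second, apply the first to the closed subsets of $X$.
\end{proof}

\begin{Def}
Let $K$ be countable. A connected complex $P$ is a {\bf test complex} for $K$
if
\begin{enumerate}
\item[a.] the space $\Map_*(K,P)$ of pointed maps is weakly contractible, and
\item[b.] either $K$ is finite, or all homotopy groups of $P$ are finite.
\end{enumerate}
\end{Def}

A map is {\bf essential} if it is not null-homotopic. We first solve a single
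extension problem while keeping a given map essential.

\begin{Lem}\label{step}
Suppose $P$ is a test complex for a countable simplicial complex $K$. Let $Y$
be a compact polyhedron, $u:Y\to P$ an essential map, and $f:N\to K$ a PL map
on a compact subpolyhedron $N$ of $Y$. There are a compact polyhedron $Y'$, a
PL map $\pi:Y'\to Y$, and a map $f':Y'\to K$ such that $u\pi$ is essential and
$f'=f\pi$ on $\pi^{-1}(\Int N)$.
\end{Lem}

\begin{proof}
Put $C=Y\setminus\Int N$ and
\[
Z=\operatorname{graph}(f)\cup(C\times K)\subset Y\times K.
\]
Let $\pi:Z\to Y$ and $f':Z\to K$ be the projections. Clearly $f'=f\pi$ over
$\Int N$. The space $Z$ arises from $C\times K$ by attaching the simplices of
$N$ that are not in $C$, and $Y$ arises from $Z$ by collapsing $C\times K$ to
$C$. So we have a pull-back square
\[
\begin{CD}
\Map(Y,P)@>{\pi^*}>>\Map(Z,P)\\
@VVV @VVV\\
\Map(C,P)@>>>\Map(C\times K,P)
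\end{CD}
\]
whose right side is a Serre fibration. By condition (a), the inclusion of
constant maps $P\to\Map(K,P)$ is a weak equivalence. Hence so is the bottom
map, and hence so is $\pi^*$. Thus $u\pi$ is essential on $Z$.

If $K$ is finite, take $Y'=Z$. Otherwise exhaust $K$ by finite subcomplexes
$K_1\subset K_2\subset\cdots$ containing $f(N)$, and put
$Z_i=Z\cap(Y\times K_i)$. It suffices to show that $u\pi$ is essential on one
of the compact polyhedra $Z_i$.

Let $S_i$ be the set of extensions of $u\pi|Z_i$ over $\Cone(Z_i)$, modulo
homotopy rel $Z_i$. It is finite, because there are finitely many cells to
extend over, and a $d$-cell allows at most $|\pi_d(P)|$ choices. If every
$S_i$ were non-empty, then $\varprojlim S_i$ would be non-empty. By the
homotopy extension property, an element of this limit can be represented by
maps $\Cone(Z_i)\to P$ each of which extends the preceding one. Their union
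would be a null-homotopy of $u\pi$ on $Z$, a contradiction.
\end{proof}

\begin{Thm}\label{null}
Suppose $K$ is countable and $P$ is a test complex for $K$. If $K\le M$, then
every map $\Sigma M\to P$ induces zero on reduced homology with any
coefficients.
\end{Thm}

\begin{proof}
We may take $K$ to be simplicial. Suppose $v:\Sigma M\to P$ is non-zero on
reduced homology. Since homology has compact supports, there are a compact
polyhedron $Y_0$ and a map $Y_0\to\Sigma M$ whose composite with $v$ is
essential. We build a sequence $Y_0\leftarrow Y_1\leftarrow\cdots$ of compact
polyhedra and PL maps such that every composite $Y_k\to P$ is essential.

Once $Y_j$ is built, triangulate it and list as $f_{j,0},f_{j,1},\dots$ all
simplicial maps from subcomplexes of its iterated barycentric subdivisions to
$K$. There are countably many of them. To build $Y_k$, write $k=2^j(2i+1)$ and
note that $j<k$. Pull $f_{j,i}$ back to a subpolyhedron of $Y_{k-1}$, and apply
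\ref{step}. This gives $Y_k$ and a map $f'_k:Y_k\to K$.

Let $X=\varprojlim Y_k$, with projections $q_k:X\to Y_k$. We claim that
$K\in AE(X)$. Let $g:A\to K$ be a map on a closed subset of $X$. Since
$A=\varprojlim q_j(A)$, continuity gives $g\simeq hq_j|A$ for some $j$ and some
$h:q_j(A)\to K$. Extend $h$ over a polyhedral neighborhood $N$ of $q_j(A)$ and
take a simplicial approximation. In this way we may assume that $h$ is one of
the maps $f_{j,i}:N\to K$, with $q_j(A)\subset\Int N$. For $k=2^j(2i+1)$ the
map $f'_kq_k$ extends $hq_j|A$ over $X$, which proves the claim.

It follows that $M\in AE(X)$. But the composite $X\to\Sigma M\to P$ is
essential by continuity, contrary to \ref{susp}.
\end{proof}

\section{Algebra of extension types}

This section compares Eilenberg--MacLane spaces with each other and with
$SP(L)$. Two classical results are used.

The first is the Dold--Thom theorem \cite{DT}: if $L$ is connected, then
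$SP(L)$ is homotopy equivalent to the union of the finite products
$\prod_{i=1}^rK(H_i(L),i)$. Each factor is a retract of this union, and each
compact subset lies in a finite product. This gives the following.

\begin{Prop}\label{DT}
Suppose $L$ is connected.
\begin{enumerate}
\item $SP(L)\in AE(X)$ if and only if $K(H_i(L),i)\in AE(X)$ for all $i\ge1$.
\item $H_i(L)$ is a direct summand of $H_i(SP(L))$ for all $i\ge1$.
\end{enumerate}
\end{Prop}

The second is the basic characterization of cohomological dimension
\cite{C,Ku}: $K(G,m)\in AE(X)$ if and only if $H^k(X,A;G)=0$ for all $k>m$ and
all closed $A\subset X$. Write $H^k$ for $H^k(X,A)$ and $*$ for the torsion
product. By the universal coefficient formula, the condition reads
\begin{equation}\label{uct}
H^k\otimes G=0=H^{k+1}*G\qquad\text{for all $k>m$ and all closed $A\subset X$.}
\end{equation}

\begin{Def}
For a prime $p$, put $T_p=K(\Z/p,1)\vee K(\Z[1/p],1)$.
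\end{Def}

The next lemma collects three special cases of Bockstein's results. Each
follows directly from \eqref{uct}.

\begin{Lem}\label{alg}
Suppose $G$ is an Abelian group, $F=G/\Tor(G)$, $R=\Z_{(l)}$, and $m\ge1$.
\begin{enumerate}
\item If $G$ is an $R$-module, then $K(R,m)\le K(G,i)$ for all $i\ge m$.
\item If $F\ne0$ and $F\ne pF$ for all $p\in l$, then $K(G,m)\le K(R,m)$.
\item For any prime $p$, one has $T_p\le K(G,i)$ for all $i\ge2$. If $F=pF$,
then also $T_p\le K(G,1)$.
\end{enumerate}
\end{Lem}

\begin{proof}
For the coefficient group $R$, condition \eqref{uct} says that each $H^k$,
$k>m$, is a torsion group without elements of order $p\in l$.

(1) Under that condition, $H^k\otimes G$ and $H^{k+1}*G$ are $R$-modules in
which every element is killed by a unit of $R$. So they vanish.

(2) If $H^k\otimes G=0$, then $H^k\otimes F=0$. Since $F$ is flat,
$D\otimes F=0$ for every subgroup $D$ of $H^k$. Thus $H^k$ contains neither
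$\Z$ nor $\Z/p$ with $p\in l$.

(3) Let $T_p\in AE(X)$. By \eqref{uct} for $\Z[1/p]$, the groups $H^k$,
$k\ge2$, are $p$-torsion groups. By \eqref{uct} for $\Z/p$, they are
$p$-divisible, and for $k\ge3$ they have no elements of order $p$. Hence
$H^k=0$ for $k\ge3$, which is the first assertion. The group $H^2$ is a
divisible $p$-torsion group. So $H^2\otimes\Tor(G)=0$, and $H^2\otimes F=0$ if
$F=pF$. In that case $H^2\otimes G=0$.
\end{proof}

\section{Extension types and homology mod $p$}

We now apply Theorem \ref{null} to two kinds of test complexes. Notice that
$p\notin l(K)$ exactly when multiplication by $p$ is bijective on
$\tilde H_*(K)$. Thus $l(K)\subset l$ exactly when all reduced homology groups
of $K$ are $\Z_{(l)}$-modules. Also, $l(\Sigma K)=l(K)$.

\begin{Prop}\label{primes}
Suppose $K$ is countable and $K\le M$.
\begin{enumerate}
\item $l(M)\subset l(K)$.
\item If $K$ is finite and $\tilde H_*(K;\Q)=0$, then $\tilde H_*(M;\Q)=0$.
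\end{enumerate}
\end{Prop}

\begin{proof}
Let $\mathbf F=\Z/p$ with $p\notin l(K)$ in case (1), and let $\mathbf F=\Q$
in case (2). Since $\tilde H^*(K;\mathbf F)=0$, each $K(\mathbf F,j)$,
$j\ge1$, is a test complex for $K$. Maps to these spaces detect every non-zero
class in $\tilde H_*(\Sigma M;\mathbf F)$. By \ref{null} there are no such
classes.
\end{proof}

\begin{Thm}[Miller \cite{Mi}]\label{miller}
If $P$ is a finite CW complex and $p$ is a prime, then
$\Map_*(K(\Z/p,1),P)$ is weakly contractible.
\end{Thm}

\begin{Prop}\label{test}
If $K$ is finite-dimensional and $p\in l(K)$, then $T_p\not\le K$.
\end{Prop}

\begin{proof}
By \ref{susp} we may replace $K$ by $\Sigma K$, so assume $K$ is connected.
Choose $j\ge1$ and a cellular map $K\to K(\Z/p,j)$ that is non-zero on
$H_j(-;\Z/p)$, using a model of $K(\Z/p,j)$ with finite skeleta. Its image lies
in a skeleton $B$, which is a finite connected complex.

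Let $P$ be the mapping cone of $p\cdot\mathrm{id}:\Sigma B\to\Sigma B$. The
inclusion $\Sigma B\to P$ is injective on homology mod $p$, so the composite
$\Sigma K\to\Sigma B\to P$ is non-zero on $H_{j+1}(-;\Z/p)$. In view of
\ref{null}, it remains to check that $P$ is a test complex for $T_p$.

The complex $P$ is finite and simply connected, and its reduced homology groups
are finite $p$-groups. By Serre's theorem \cite{Se}, so are its homotopy groups.
The $2$-dimensional telescope $K(\Z[1/p],1)$ has zero reduced cohomology with
coefficients in any finite Abelian $p$-group. Hence $\Map_*(K(\Z[1/p],1),P)$
is weakly contractible by obstruction theory. The other summand of $T_p$ is
covered by \ref{miller}.
\end{proof}

\section{Infinite symmetric products and finite-dimensional complexes}

Both Theorem \ref{main} and the restriction on Moore spaces come from the
following statement, in which nothing has to be countable.

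\begin{Thm}\label{cycle}
Let $L$ be connected and not acyclic, and let $H_m(L)$ be its first non-zero
reduced homology group. Suppose $K$ is finite-dimensional, $SP(L)\le K$, and
$l(L)\subset l(K)$. Then
\[
SP(L)\sim K(\Z_{(l(K))},m).
\]
Moreover, $H_m(L)$ is not a torsion group, and $m=1$ if $l(K)\ne\emptyset$.
\end{Thm}

\begin{proof}
Put $R=\Z_{(l(K))}$, $G_i=H_i(L)$, and $F_i=G_i/\Tor(G_i)$ for $i\ge1$. Each
$G_i$ is an $R$-module, since $l(L)\subset l(K)$.

Let $p\in l(K)$. If $F_1=pF_1$, then $T_p\le SP(L)\le K$ by \ref{alg}(3) and
\ref{DT}(1), contrary to \ref{test}. So $F_1\ne pF_1$, and in particular
$m=1$. If $l(K)$ is empty, then $G_m$ is a non-zero rational vector space. In
both cases $F_m\ne0$, and $F_m\ne pF_m$ for all $p\in l(K)$. Now \ref{DT}(1) and
parts (1) and (2) of \ref{alg} give
\[
K(R,m)\ \le\ SP(L)\ \le\ K(G_m,m)\ \le\ K(R,m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
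If $L$ were acyclic, then $\Sigma^nSP(L)$ would be contractible. So $K$ would
be an absolute extensor of every disk, and hence contractible. Thus $L$ is not
acyclic. By \ref{susp}, \ref{DT}(2) and \ref{primes}(1),
\[
SP(L)\le\Sigma^nSP(L)\le K
\qquad\text{and}\qquad
l(L)\subset l(\Sigma^nSP(L))\subset l(K).
\]
So Theorem \ref{cycle} applies, and it gives (1).

Let $K$ be finite. Since $H_m(L)$ is not a torsion group, \ref{DT}(2) and
\ref{primes}(2) show that $\tilde H_*(K;\Q)\ne0$. The finitely generated group
$\tilde H_*(K)$ therefore has a summand $\Z$, and $l(K)$ consists of all
primes. By \ref{cycle}, $SP(L)\sim K(\Z,1)=S^1$.
\end{proof}

\begin{Rem}
The space $X$ built in \ref{null} is metrizable. So it is enough to assume
$\Sigma^nSP(L)\sim K$ over metrizable compacta, and the conclusion still holds
over all compact Hausdorff spaces.
\end{Rem}

The rest of the paper concerns the application to Moore spaces. As in
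\cite{Dy}, a {\bf Moore space} $M(G,n)$ is a wedge of $n$-spheres with
$(n+1)$-cells attached, such that $H_n=G$ and $H_{n+1}=0$. For $n=1$ its
homotopy type is not determined by $G$, so a suitable one has to be chosen.
For $G=\Q$ the next lemma is contained in \cite[Lemma 9.4]{Dy}. See \cite{DL}
for related results on $M(\Z/p,1)$.

\begin{Lem}\label{moore}
Let $R=\Z_{(l)}$, and suppose $n=1$ or $R=\Q$. For every countable $R$-module
$G$ there is a Moore space $M(G,n)$ with $K(R,n)\le M(G,n)$.
\end{Lem}

\begin{proof}
Call $M$ \emph{good} if $K(R,n)\le M$. An increasing union of good
subcomplexes is good, by compactness. If $W\subset M$ and
$M/W\simeq M\cup\Cone(W)$ are good, then so is $M$. Indeed, extend a map
$A\to M$ to $X\to M\cup\Cone(W)$ and apply \ref{push}.

Let $S=M(R,n)$ have the homotopy type of the usual telescope of $n$-spheres.
For odd $n$ it is a $K(R,n)$. For even $n$ it is the homotopy fiber of the
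squaring map $K(\Q,n)\to K(\Q,2n)$. In that case, given $A\to S$, extend the
composite $A\to K(\Q,n)$ over $X$. The obstruction to lifting the extension
rel $A$ lies in $H^{2n}(X,A;\Q)=0$. So $S$ is good.

If $p\in l$ (so that $n=1$), then $D_p=S^1\cup_pe^2$ is good as well. Indeed,
$S$ is $2$-dimensional and $D_p$ is the $2$-skeleton of $K(\Z/p,1)$, so some
map $S\to D_p$ induces the surjection $R\to\Z/p$ on $\pi_1$. Its mapping cone
is simply connected, and its only reduced homology is $pR\cong R$ in degree
$2$. It is therefore homotopy equivalent to $\Sigma S$, which is good by
\ref{susp}. Now apply the first paragraph to the mapping cylinder.

Write $G$ as the union of submodules $0=G_0\subset G_1\subset\cdots$ such that
each $G_{k+1}/G_k$ is $R$ or $\Z/p$ with $p\in l$. Starting from a point, build
Moore spaces $M_k=M(G_k,n)$ as follows. If the quotient is $R$, put
$M_{k+1}=M_k\vee S$. If it is $\Z/p$, pick $x\in G_{k+1}\setminus G_k$ and a
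loop $w$ in $M_k$ representing $px$. Then add a circle $a$, and a $2$-cell
attached along $a^pw^{-1}$. Each $M_{k+1}/M_k$ is $S$ or $D_p$. So all $M_k$
are good, and so is their union, which is an $M(G,n)$.
\end{proof}

\begin{Thm}[Dydak {\cite[Theorem 9.5]{Dy}}]
Let $G\ne0$ be a countable Abelian group and let $n\ge1$. These conditions are
equivalent:
\begin{enumerate}
\item $M(G,n)\sim K(G,n)$ for some Moore space $M(G,n)$.
\item $K(G,n)\sim K(\Z_{(l)},n)$ for a set $l$ of primes, which is empty if
$n\ge2$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1)$\implies$(2). Apply \ref{cycle} with $K=L=M(G,n)$. Here $SP(L)$ is a
$K(G,n)$.

(2)$\implies$(1). Put $R=\Z_{(l)}$. The reduced homology groups of $K(R,n)$
are $R$-modules, so $G=H_n(K(G,n))$ is an $R$-module by \ref{primes}(1). Lemma
\ref{moore} provides a Moore space with $K(G,n)\sim K(R,n)\le M(G,n)$. The
opposite inequality is a case of Dranishnikov's theorem that $M\le SP(M)$ for
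every complex $M$ (see \cite{Dr}, and \cite[Theorem 3.2]{Dy} for this
formulation). That theorem is used nowhere else in the paper.
\end{proof}

\end{document}
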